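\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.9cm]{geometry}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{On the existence part of the classification by the Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robert and Santiago showed that Cuntz semigroup morphisms out of $\Cu(C_0(0,1])$ lift approximately to *-homomorphisms, whatever the codomain. We prove that exact lifts need not exist, even when the codomain is a simple unital AH-algebra of stable rank two. We also determine the unital noncommutative CW-complexes for which lifts always exist when the codomain has stable rank one. They are exactly those covered by Robert's classification theorem, that is, those of dimension at most one with trivial $\K_1$-group. For normal elements, the corresponding condition is that the prescribed compact set has empty interior and connected complement.
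\end{abstract}
\maketitle

\section{Introduction}

A classification of *-homomorphisms from $D$ to $A$ by the Cuntz semigroup has two parts. The uniqueness part says that maps which agree on $\Cu(D)$ are approximately unitarily equivalent. The existence part says that every morphism $\Cu(D)\to\Cu(A)$ respecting the scales is induced by a *-homomorphism. For $A$ of stable rank one, both parts were proved by Ciuperca and Elliott for $D=C_0(0,1]$ in \cite{CE}, and by Ciuperca, Elliott and Santiago for algebras of functions on trees in \cite{CES}. Robert then extended them in \cite{R} to one-dimensional noncommutative CW-complexes (NCCW-complexes) with trivial $\K_1$-group and their inductive limits.

The limits of the uniqueness part are well documented. Robert and Santiago showed in \cite{RS} that it fails for positive elements of $M_2(C(S^2))$ and of a simple AH-algebra. For unitary elements it fails in the Jiang--Su algebra $\ZZ$, because of the de la Harpe--Skandalis determinant; see \cite{C}, where the examples are credited to Robert.

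The existence part has looked more robust. By \cite[Theorem 4]{RS}, a scaled morphism $\Cu(C_0(0,1])\to\Cu(A)$ lifts up to arbitrary precision in the pseudometric $d_W$, with no regularity assumption on $A$. Approximate lifts are also available from $C(\T)$ to matrix algebras over graphs \cite{C}. For compact $X\subseteq\C$, An, Elliott and Liu \cite{AEL} obtain exact lifts from $C(X)$ to simple unital separable algebras with stable rank one, real rank zero and strict comparison. In these works, the passage from approximate to exact lifts goes through a uniqueness theorem. They leave undecided whether exact lifts exist once uniqueness is lost.

We settle this for positive elements, and the answer is negative as soon as the stable rank exceeds one.

\begin{thm*}
There exist a simple unital AH-algebra $A$ of stable rank two and a $\Cu$-morphism $\alpha\colon\Cu(C[0,1])\to\Cu(A)$ with $\alpha([1])=[1_A]$, such that no positive contraction $b\in A\otimes\KK$ satisfies
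\[
[(b-t)_+]=\alpha(1_{(t,1]})\quad\text{for all }t\in[0,1).
\]
In particular, neither $\alpha$ nor its restriction to $\Cu(C_0(0,1])$ is induced by a *-homomorphism.
\end{thm*}

The displayed condition says that $\alpha$ is at $d_W$-distance zero from the morphism induced by $b$. Thus the approximate existence theorem of \cite{RS} cannot be made exact, even in this weak sense. We deduce that existence fails, for some simple AH-algebra as codomain, for every infinite-dimensional unital NCCW-complex. See Corollary \ref{cor:all}.

It remains to ask for which domains existence holds within the stable rank one setting. One might expect a nontrivial $\K_1$-group only to produce several lifts of the same morphism. In fact it also produces morphisms with no lift, and the existence part alone forces the hypotheses of Robert's theorem.

\begin{thm*}
Let $D$ be a unital NCCW-complex. The following are equivalent.

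(i) For every unital $C^*$-algebra $A$ of stable rank one, every $\Cu$-morphism $\alpha\colon\Cu(D)\to\Cu(A)$ with $\alpha([1_D])=[1_A]$ is induced by a *-homomorphism.

(ii) The complex $D$ has dimension at most one and $\K_1(D)=0$.
\end{thm*}

The method applies to commutative domains without any cell structure. In particular, it settles the same question for normal elements.

\begin{thm*}
For a nonempty compact set $X\subseteq\C$, the algebra $C(X)$ satisfies (i) if and only if $X$ has empty interior and connected complement. For a Peano continuum $X$, it satisfies (i) if and only if $X$ is a dendrite.
\end{thm*}

All our counterexamples rest on one observation. An invariant that the Cuntz semigroup usually forgets, such as a determinant or a Chern class, is determined by the Cuntz semigroup when the spectrum has a gap, however small. We build a convergent sequence of $\Cu$-morphisms whose gaps close up while the invariant oscillates. The sequence defines a single $\Cu$-morphism into an algebra of convergent sequences, and a lift of it would make the invariant converge. The invariants we use are the ones behind the failures of uniqueness in \cite{RS} and \cite{C}. To reach a simple codomain, we use Villadsen's construction \cite{V}.

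\section{Preliminaries}

\noindent$\bullet$ \textbf{Cuntz semigroups and lifts.} We refer to \cite{CEI,APT} for the category $\Cu$. Recall that $\Cu(A)$ consists of the Cuntz classes $[a]$ of positive elements of $A\otimes\KK$. We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence. A \emph{$\Cu$-morphism} is an ordered monoid morphism that preserves suprema of increasing sequences and the way-below relation $\ll$. We use the following standard facts freely.

If $a,b$ are positive and $\|a-b\|<\epsilon$, then $(a-t-\epsilon)_+\precsim(b-t)_+$ for all $t\geq0$. We have $x\ll[a]$ if and only if $x\leq[(a-\epsilon)_+]$ for some $\epsilon>0$. An element $x$ is \emph{compact} if $x\ll x$. If $A$ is stably finite, then $[a]$ is compact if and only if $0$ is not an accumulation point of the spectrum of $a$, and in that case $[a]$ is the class of a projection \cite{BC}. The rank function identifies $\Cu(C[0,1])$ with $\Lsc([0,1],\overline{\N})$.

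Let $D,A$ be unital. A $\Cu$-morphism $\alpha\colon\Cu(D)\to\Cu(A)$ is \emph{unital} if $\alpha([1_D])=[1_A]$. It \emph{lifts} if $\alpha=\Cu(\phi)$ for some *-homomorphism $\phi\colon D\to A$.

\begin{lma}\label{lma:quotient}
Let $\pi\colon D\to D'$ be a surjective *-homomorphism. If $\alpha\colon\Cu(D')\to\Cu(A)$ does not lift, then neither does $\alpha\circ\Cu(\pi)$.
\end{lma}

\begin{proof}
A lift $\phi$ of $\alpha\circ\Cu(\pi)$ satisfies $[\phi(d)]=0$ for every positive $d\in\ker\pi$. Hence $\phi=\psi\circ\pi$ for some $\psi$. Since $\Cu(\pi)$ is surjective, $\Cu(\psi)=\alpha$.
\end{proof}

By a \emph{trace} on a unital algebra $D$ we mean a bounded positive tracial functional, not necessarily normalized. We extend it to matrices by summing over the diagonal, and we write $d_\tau\colon\Cu(D)\to[0,\infty]$ for the functional $d_\tau([a])=\lim_k\tau(a^{1/k})$. The trace is recovered on positive elements by $\tau(a)=\int_0^\infty d_\tau([(a-t)_+])\,dt$.

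If $x'\ll x$, there are a positive matrix $b$ over $D$ and $\epsilon>0$ with $x'\leq[(b-\epsilon)_+]\leq[b]\leq x$. The element $g=\min(b/\epsilon,1)$ then satisfies $d_\tau(x')\leq\tau(g)\leq d_\tau(x)$ for every trace $\tau$. It follows that $d_\tau(x')<\infty$, and that whenever $\tau_n\to\tau$ in the weak* topology we have
\begin{equation}\label{eq:weak}
\limsup_n d_{\tau_n}(x')\leq d_\tau(x)\leq\liminf_n d_{\tau_n}(x).
\end{equation}

\noindent$\bullet$ \textbf{Convergent sequences of $\Cu$-morphisms.} For a $C^*$-algebra $B$, let $c(B)$ be the $C^*$-algebra of convergent sequences $(b_n)_{n\geq1}$ in $B$. We write $b_\infty$ for the limit and $\Omega=\{1,2,\dots,\infty\}$, so that $c(B)=C(\Omega,B)$. An element of $\Cu(c(B))$ has \emph{coordinates} in $\Cu(B)$, indexed by $\Omega$. The maps
\[
j_N\colon B^N\to c(B),\qquad(b_1,\dots,b_N)\mapsto(b_1,\dots,b_{N-1},b_N,b_N,\dots)
\]
exhibit $c(B)$ as an inductive limit. In particular, $c(B)$ has stable rank one if $B$ does.

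\begin{dfn}
Let $\alpha_n\colon S\to T$, $n\in\Omega$, be $\Cu$-morphisms. We write $\alpha_n\to\alpha_\infty$ if, whenever $x'\ll x$ in $S$, we have
\begin{equation}\label{eq:conv}
\alpha_n(x')\leq\alpha_\infty(x)\quad\text{and}\quad\alpha_\infty(x')\leq\alpha_n(x)
\end{equation}
for all large $n$.
\end{dfn}

For instance, if *-homomorphisms $\phi_n$ converge pointwise in norm to $\phi_\infty$, then $\Cu(\phi_n)\to\Cu(\phi_\infty)$. The second part of the next lemma is an instance of the convergence of Cauchy sequences of $\Cu$-morphisms, due to Cantier and Vilalta \cite{C,CV}. We include a direct proof.

\begin{lma}\label{lma:glue}
Let $B$ be a $C^*$-algebra.

(i) The order on $\Cu(c(B))$ is the coordinatewise order.

(ii) Let $\alpha_n\colon S\to\Cu(B)$ be $\Cu$-morphisms with $\alpha_n\to\alpha_\infty$. Then there is a unique $\Cu$-morphism $\alpha\colon S\to\Cu(c(B))$ with coordinates $(\alpha_n)_{n\in\Omega}$.
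\end{lma}

\begin{proof}
(i) Let $a,b\in c(B\otimes\KK)$ be positive, with $a_n\precsim b_n$ for all $n\in\Omega$, and let $\epsilon>0$. Choose $r_\infty$ with $\|r_\infty b_\infty r_\infty^*-a_\infty\|<\epsilon$. The same element works at all but finitely many $n$, and we choose $r_n$ separately at the remaining ones. This gives an eventually constant sequence $r$ with $\|rbr^*-a\|\leq\epsilon$.

(ii) Put $\beta_N=\Cu(j_N)\circ(\alpha_1,\dots,\alpha_{N-1},\alpha_\infty)$, which is a $\Cu$-morphism. Write $x\in S$ as the supremum of a $\ll$-increasing sequence $(x_k)_k$. Choose $N_1<N_2<\cdots$ so that \eqref{eq:conv} holds for the pair $x_k\ll x_{k+1}$ and all $n\geq N_k$. By (i), the sequence $(\beta_{N_k}(x_k))_k$ is increasing. Its supremum has coordinates $(\alpha_n(x))_n$, and we call it $\alpha(x)$.

Again by (i), the map $\alpha$ is determined by its coordinates, is an ordered monoid morphism, and preserves suprema of increasing sequences. Given $x'\ll x$, choose $y',y$ with $x'\ll y'\ll y\ll x$. For large $N$ we have $\alpha(x')\leq\beta_N(y')\ll\beta_N(y)\leq\alpha(x)$.
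\end{proof}

\noindent$\bullet$ \textbf{NCCW-complexes.} Following \cite{ELP}, a \emph{unital NCCW-complex} is obtained from a finite-dimensional algebra $D_0$ by finitely many pullbacks
\[
D_m=C([0,1]^m,F_m)\oplus_{C(\partial[0,1]^m,F_m)}D_{m-1}
\]
along unital maps, where each $F_m$ is finite-dimensional. Its dimension is the largest $m$ with $F_m\neq0$, or zero if there is none. Restricting to a closed subset in the interior of a top cell, we see that a complex of dimension at least one has a quotient $M_k(C[0,1])$, and that a complex of dimension at least two has a quotient $M_k(C(\T))$.

We will use the existence part of Robert's theorem in the following unital form.

\begin{thm}[{\cite[Theorems 1.0.1 and 3.2.2]{R}}]\label{thm:robert}
Let $D$ be a unital sequential inductive limit of NCCW-complexes of dimension at most one with trivial $\K_1$-group. Let $A$ be a unital $C^*$-algebra of stable rank one. Then every unital $\Cu$-morphism $\Cu(D)\to\Cu(A)$ lifts.
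\end{thm}

\noindent$\bullet$ \textbf{The Jiang--Su algebra and its determinant.} The algebra $\ZZ$ is simple and unital, has stable rank one, and has a unique tracial state $\Tr$. Moreover $\K_0(\ZZ)=\Z[1]$. See \cite{JS}.

We have $\Cu(\ZZ)\cong\{0,1,2,\dots\}\sqcup(0,\infty]$, where the first set consists of the compact elements; see \cite{PT,APT}. We call $|x|=d_{\Tr}(x)$ the \emph{size} of $x$. It is the number underlying $x$. Sizes add, and a sum is compact exactly when both terms are. If $|x|<|y|$, then $x\ll y$. If $|x|=|y|$, then $x\leq y$ unless $x$ is compact and $y$ is not. We identify $\Cu(M_N(\ZZ))$ with $\Cu(\ZZ)$, so that the class of the unit is the compact element of size $N$.

Let $\mathcal U_0$ be the connected component of the identity in the unitary group of $M_N(\ZZ)$. The de la Harpe--Skandalis determinant \cite{dHS} gives a continuous group morphism
\[
\Delta\colon\mathcal U_0\to\R/\Z\qquad\text{with}\qquad\Delta(e^{2\pi ih})=\Tr(h)+\Z\quad\text{for }h=h^*.
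\]

\section{Codomains of stable rank one}

In this section we build $\Cu$-morphisms into $\Cu(\ZZ)$ out of traces, and we use the determinant to obtain a general obstruction to existence. We then apply it to NCCW-complexes and to commutative domains.

\subsection{Obstruction to existence}
For a trace $\tau$ on a unital algebra $D$, let $I_\tau=\{d\in D:\tau(d^*d)=0\}$. This is a closed ideal, and $\tau$ induces a faithful trace on $D/I_\tau$.

\begin{dfn}
The trace $\tau$ is \emph{integral} if the induced trace takes integer values on all projections in matrix algebras over $D/I_\tau$. In that case, we define $\gamma_\tau\colon\Cu(D)\to\Cu(\ZZ)$ as follows. The element $\gamma_\tau(x)$ has size $d_\tau(x)$, and it is compact exactly when the image of $x$ in $\Cu(D/I_\tau)$ is compact.
\end{dfn}

\begin{lma}\label{lma:gamma}
(i) If $\tau$ is integral, then $\gamma_\tau$ is a well-defined $\Cu$-morphism.

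(ii) If integral traces $\tau_n$ converge in the weak* topology to a faithful trace $\tau$, then $\tau$ is integral and $\gamma_{\tau_n}\to\gamma_\tau$.
\end{lma}

\begin{proof}
(i) The map $\gamma_\tau$ factors through $\Cu(D/I_\tau)$, so we may assume that $\tau$ is faithful. Then $D$ is stably finite. We first show that
\begin{equation}\label{eq:strict}
y\ll x\text{ and }x\text{ not compact}\quad\Longrightarrow\quad d_\tau(y)<d_\tau(x).
\end{equation}
Write $x=[a]$ and choose $\epsilon>0$ with $y\leq[(a-\epsilon)_+]$. Since the spectrum of $a$ accumulates at $0$, there is a positive function $f$ supported in $(0,\epsilon)$ with $f(a)\neq0$. Then $y+[f(a)]\leq x$. As $d_\tau(y)$ is finite and $d_\tau([f(a)])>0$, we obtain \eqref{eq:strict}.

Compact elements have integer value under $d_\tau$, and the others have nonzero value. So $\gamma_\tau$ is well defined. It is additive because the spectral description of compactness shows that $[a\oplus b]$ is compact exactly when $[a]$ and $[b]$ are.

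Let $y\leq x$. The inequality $\gamma_\tau(y)\leq\gamma_\tau(x)$ could only fail if $y$ were compact, $x$ were not, and $d_\tau(y)=d_\tau(x)$. This is excluded by \eqref{eq:strict}. Now let $y\ll x$. If $x$ is compact, then so is $\gamma_\tau(x)$. Otherwise \eqref{eq:strict} applies. In both cases $\gamma_\tau(y)\ll\gamma_\tau(x)$.

Finally, let $x$ be the supremum of an increasing sequence $(x_k)_k$. If $x$ is compact, the sequence is eventually constant. If not, then $\sup_k\gamma_\tau(x_k)$ lies below the noncompact element $\gamma_\tau(x)$ and has the same size, so the two are equal.

(ii) For a projection $p$ over $D$, the integers $\tau_n(p)$ converge to $\tau(p)$. Hence $\tau$ is integral, and $\gamma_{\tau_n}([p])=\gamma_\tau([p])$ for large $n$. This proves \eqref{eq:conv} when $x$ is compact. If $x$ is not compact and $x'\ll x$, choose $y$ with $x'\ll y\ll x$. By \eqref{eq:weak} and \eqref{eq:strict},
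\[
\limsup_n d_{\tau_n}(x')\leq d_\tau(y)<d_\tau(x)\qquad\text{and}\qquad d_\tau(x')<d_\tau(x)\leq\liminf_n d_{\tau_n}(x).
\]
These strict inequalities between sizes give \eqref{eq:conv} for large $n$.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $u$ be a unitary in a unital $C^*$-algebra $D$. Let $(\tau_n)_n$ be integral traces with $\tau_n(1)=N$ which converge in the weak* topology to a faithful trace. Let $h_n\in D$ be self-adjoint elements such that $u-e^{2\pi ih_n}\in I_{\tau_n}$.

If $(\tau_n(h_n))_n$ does not converge in $\R/\Z$, then some unital $\Cu$-morphism $\Cu(D)\to\Cu(c(M_N(\ZZ)))$ does not lift.
\end{prop}

\begin{proof}
By Lemmas \ref{lma:gamma} and \ref{lma:glue}, there is a unital $\Cu$-morphism $\alpha$ whose $n$-th coordinate is $\gamma_{\tau_n}$. Suppose that $\phi=(\phi_n)_n$ lifts $\alpha$. Comparing sizes gives $d_{\Tr\circ\phi_n}=d_{\tau_n}$, and hence $\Tr\circ\phi_n=\tau_n$. Since $\Tr$ is faithful, $\phi_n$ is unital and vanishes on $I_{\tau_n}$. Therefore
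\[
\phi_n(u)=e^{2\pi i\phi_n(h_n)}\qquad\text{and}\qquad\Delta(\phi_n(u))=\tau_n(h_n)+\Z.
\]
The sequence $(\phi_n(u))_n$ converges, the subgroup $\mathcal U_0$ is closed, and $\Delta$ is continuous. So $(\tau_n(h_n))_n$ converges in $\R/\Z$, a contradiction.
\end{proof}

\subsection{NCCW-complexes}
We open a small gap in an edge that contributes to $\K_1$, and we move an atom of the trace back and forth across it. The $\K_1$-hypothesis is what allows this atom to have non-integer mass while the traces remain integral.

\begin{thm}\label{thm:nccw}
Let $D$ be a unital NCCW-complex. The following are equivalent.

(i) Every unital $\Cu$-morphism $\Cu(D)\to\Cu(A)$ lifts, for every unital $A$ of stable rank one.

(ii) Every unital $\Cu$-morphism $\Cu(D)\to\Cu(c(M_N(\ZZ)))$ lifts, for every $N\geq1$.

(iii) The complex $D$ has dimension at most one and $\K_1(D)=0$.
\end{thm}

\begin{proof}
That (iii) implies (i) is Theorem \ref{thm:robert}, and (i) clearly implies (ii). Assume that (iii) fails. The algebra $M_k(C(\T))$ is a one-dimensional complex with nontrivial $\K_1$-group. By Lemma \ref{lma:quotient}, it is therefore enough to disprove (ii) when $D$ is one-dimensional and $\K_1(D)\neq0$. Write
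\[
D=\{(f,a)\in C([0,1],F)\oplus E: f(0)=\psi_0(a),\ f(1)=\psi_1(a)\},
\]
where $E$ is finite-dimensional, $F=\bigoplus_{j=1}^mM_{k_j}$, and $\psi_0,\psi_1$ are unital. By the six-term exact sequence, $\K_1(D)$ is the cokernel of
\[
\partial=(\partial_1,\dots,\partial_m)=\K_0(\psi_0)-\K_0(\psi_1)\colon\K_0(E)\to\Z^m.
\]
After reordering, we may assume that $(1,0,\dots,0)$ is not in the image of $\partial$. Put $G=\bigcap_{j\neq1}\ker\partial_j\subseteq\K_0(E)$. Then $\partial_1(G)$ is a proper subgroup of $\Z$, so there is $\theta\in(0,1)$ with $\theta\,\partial_1(G)\subseteq\Z$.

Let $\operatorname{tr}$ denote the trace on a finite-dimensional algebra that takes the value $1$ on minimal projections. Define traces on $D$ by $\rho(f,a)=\operatorname{tr}(a)$ and $\rho_{j,t}(f,a)=\operatorname{tr}(f_j(t))$. Put $l_n=\frac12-2^{-n-1}$ and $r_n=1-l_n$, and set
\[
\sigma_n=\rho+\sum_{j\neq1}\int_0^1\rho_{j,t}\,dt+\frac1{l_n}\int_0^{l_n}\rho_{1,t}\,dt+\frac1{l_n}\int_{r_n}^1\rho_{1,t}\,dt+\rho_{1,l_n}.
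\]
Let $\tau_n=\sigma_n$ for $n$ even, and $\tau_n=\sigma_n+\theta(\rho_{1,r_n}-\rho_{1,l_n})$ for $n$ odd. These are positive traces of the same total mass. They converge to the faithful trace
\[
\rho+\sum_{j\neq1}\int_0^1\rho_{j,t}\,dt+2\int_0^1\rho_{1,t}\,dt+\rho_{1,1/2}.
\]

We check that $\tau_n$ is integral. The quotient $D/I_{\tau_n}$ is obtained by restricting $f_1$ to $[0,l_n]\cup[r_n,1]$. Let $(f,a)$ be a projection over this quotient. Its rank is constant on each of these two intervals and on each of the other edges. Hence every term of $\sigma_n$ takes an integer value on it, and $[a]\in G$. The additional term for odd $n$ takes the value $-\theta\,\partial_1[a]$, which is an integer too.

Fix a rank one projection $e\in M_{k_1}\subseteq F$, and consider the unitary $u=(t\mapsto e^{2\pi ite},1)\in D$. Let $g_n\colon[0,1]\to\R$ be continuous, with $g_n(t)=t$ on $[0,l_n]$ and $g_n(t)=t-1$ on $[r_n,1]$. Then $h_n=(g_ne,0)$ belongs to $D$, and $u-e^{2\pi ih_n}\in I_{\tau_n}$. The two integrals over the first edge cancel on $h_n$, so
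\[
\tau_n(h_n)=l_n\quad\text{for $n$ even},\qquad\tau_n(h_n)=l_n-2\theta l_n\quad\text{for $n$ odd}.
\]
The limits $\frac12$ and $\frac12-\theta$ are distinct in $\R/\Z$. Proposition \ref{prop:obstruction} shows that (ii) fails.
\end{proof}

\subsection{Commutative domains}
A general compact space has no edge to cut. We use large proper subcontinua instead. By a \emph{logarithm} of a continuous map $u\colon X\to\T$ we mean a continuous $h\colon X\to\R$ with $u=e^{2\pi ih}$. Recall that $\check H^1(X;\Z)=0$ if and only if every such map has a logarithm.

\begin{thm}\label{thm:commutative}
Let $X$ be a compact metric space having a closed subset $F$ with $\check H^1(F;\Z)\neq0$. Then some unital $\Cu$-morphism $\Cu(C(X))\to\Cu(c(\ZZ))$ does not lift.
\end{thm}

\begin{proof}
Let $u\colon F\to\T$ have no logarithm. A logarithm on a closed subset extends to a neighbourhood. By compactness and Zorn's lemma, there is therefore a minimal closed subset of $F$ on which $u$ has no logarithm. By Lemma \ref{lma:quotient}, we may assume that this subset is $X$. By minimality $X$ is connected, and it has more than one point.

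The space of subcontinua of $X$ is arcwise connected in the Hausdorff metric \cite[Section 14]{IN}. In particular $X$ is not isolated in it. So there are proper subcontinua $C_n$ and numbers $\epsilon_n\to0$ such that the open balls $B(y,\epsilon_n)$, $y\in C_n$, cover $X$. We may assume that $|u(x)-u(y)|<1$ whenever $d(x,y)<\epsilon_n$. By minimality, $u$ has a logarithm on $C_n$. We extend it to a continuous function $h_n\colon X\to\R$.

For $y\in C_n$, the function
\[
x\longmapsto h_n(y)+\frac1{2\pi}\Arg\bigl(u(x)\overline{u(y)}\bigr)
\]
is a logarithm of $u$ on $B(y,\epsilon_n)$, and it stays within $\frac16$ of $h_n(y)$. These functions do not glue to a logarithm on $X$, so two of them differ by a nonzero integer at some point. We obtain $x_n,y_n\in C_n$ with
\[
d(x_n,y_n)<2\epsilon_n\qquad\text{and}\qquad|h_n(x_n)-h_n(y_n)|\geq\tfrac12.
\]
Passing to a subsequence, we may assume that $x_n$ and $y_n$ converge to a common point $z$.

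Fix a probability measure $\mu$ with support $X$. There are probability measures $\mu_n$ with support exactly $C_n$ that converge to $\mu$. Indeed, push $\mu$ forward by a Borel map $X\to C_n$ moving points by less than $\epsilon_n$, and mix the result, with weight $1/n$, with a probability measure of support $C_n$. For $s_n\in[0,\frac12]$, put
\[
\tau_n=\tfrac12\mu_n+s_n\delta_{x_n}+(\tfrac12-s_n)\delta_{y_n}.
\]
This is a probability measure with connected support $C_n$. Hence it is an integral trace on $C(X)$, and $u-e^{2\pi ih_n}\in I_{\tau_n}$. For any choice of the $s_n$, these traces converge to the faithful trace $\frac12(\mu+\delta_z)$.

As $s_n$ varies, $\tau_n(h_n)$ runs over a closed interval of length at least $\frac14$. We can thus choose the $s_n$ inductively so that consecutive terms of $(\tau_n(h_n))_n$ are at distance at least $\frac18$ in $\R/\Z$. Proposition \ref{prop:obstruction} applies with $N=1$.
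\end{proof}

Recall that a \emph{dendrite} is a Peano continuum containing no simple closed curve.

\begin{cor}\label{cor:planar}
Let $X$ be a nonempty compact metric space. Consider the property that every unital $\Cu$-morphism $\Cu(C(X))\to\Cu(A)$ lifts, for every unital $A$ of stable rank one.

(i) If $X\subseteq\C$, the property holds if and only if $X$ has empty interior and $\C\setminus X$ is connected.

(ii) If $X$ is a Peano continuum, the property holds if and only if $X$ is a dendrite.
\end{cor}

\begin{proof}
Suppose that the stated condition fails. Then either $X$ contains a simple closed curve, or $X\subseteq\C$ separates the plane, in which case $\check H^1(X;\Z)\neq0$ by Alexander duality. Theorem \ref{thm:commutative} applies in both cases.

Suppose now that the condition holds. Then $\dim X\leq1$. Moreover, every map from $X$ to a finite graph is homotopic to a locally constant map. In (ii), this is because dendrites are contractible. In (i), the map extends to a neighbourhood of $X$, and $X$ has arbitrarily small open neighbourhoods with simply connected components.

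We now argue as Case and Chamberlin do in \cite{CC}. Write $X$ as the inverse limit of a sequence of finite graphs $G_n$, by Freudenthal's theorem \cite[Section 1.13]{E}. Homotopy classes of maps into a finite complex are continuous under such limits. So, for each $n$, some bonding map $G_m\to G_n$ with $m>n$ is homotopic to a locally constant map. It lifts to the universal covers of the components of $G_n$, and hence factors through a finite forest. It follows that $X$ is an inverse limit of finite forests, and Theorem \ref{thm:robert} applies to $C(X)$.
\end{proof}

\section{Positive elements beyond stable rank one}

We turn to the domain $C[0,1]$. The role of the determinant is now played by the Chern class of a bundle of eigenvectors. We first construct a $\Cu$-morphism with no lift into a homogeneous algebra. We then embed this algebra in a simple one, in such a way that no lift appears.

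\subsection{The homogeneous case}
Let $B_0=M_2(C(S^2))$. Let $e\in B_0$ be a constant rank one projection and let $p\in B_0$ be the Bott projection. With $z\colon S^2\to[-1,1]$ the height function, put
\[
\lambda^+=\frac{3+z}4,\qquad\lambda^-=\frac{1+z}4.
\]
Thus $\lambda^+-\lambda^-=\frac12$ everywhere, while the ranges $[\frac12,1]$ and $[0,\frac12]$ touch. For $\epsilon\in[0,1)$ and $q\in\{e,p\}$, define a positive contraction by
\[
a(\epsilon,q)=\lambda^+q+(1-\epsilon)\lambda^-(1-q).
\]
The next lemma is a variant of the counterexample to uniqueness over $S^2$ given in \cite{RS}.

\begin{lma}\label{lma:sphere}
(i) The unital *-homomorphisms $C[0,1]\to B_0$ given by $a(0,p)$ and $a(0,e)$ induce the same $\Cu$-morphism.

(ii) If $t\geq0$ and $t\notin[\frac{1-\epsilon}2,\frac12)$, then $(a(\epsilon,p)-t)_+\sim(a(\epsilon,e)-t)_+$.
\end{lma}

\begin{proof}
Let $f\in C[0,1]$ be positive, and assume that $J=\{f>0\}$ is an interval. Let $V^+$ and $V^-$ be the preimages of $J$ under $\lambda^+$ and $(1-\epsilon)\lambda^-$. We claim that $f(a(\epsilon,p))\sim f(a(\epsilon,e))$, except possibly when one of $V^\pm$ is $S^2$ and the other is empty.

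If both sets are $S^2$, both elements are invertible. If both are proper subsets, we use that line bundles are trivial on a punctured sphere. This gives $f(\lambda^+)p\sim f(\lambda^+)e$, and likewise for the other orthogonal summand.

In the remaining case, one set is $S^2$ and the other is nonempty and proper. Then $J$ contains an endpoint of $[0,1]$, so the complement $K$ of the proper set is a closed spherical cap or a point. In particular $K$ is contractible and is a retract of $S^2$. Hence there is a unitary $w\in B_0$ with $wpw^*=e$ on $K$. The elements $wf(a(\epsilon,p))w^*$ and $f(a(\epsilon,e))$ have the same range at each point of $K$, and they are invertible off $K$. They are thus annihilated by the same pure states and generate the same hereditary subalgebra. This proves the claim.

For $\epsilon=0$ the exception does not occur, since both $\lambda^+$ and $\lambda^-$ take the value $\frac12$. Every element of $\Lsc([0,1],\overline{\N})$ is a countable sum of indicator functions of relatively open intervals, so (i) follows. For $J=(t,1]$, the exception occurs only if $\frac{1-\epsilon}2\leq t<\frac12$. This gives (ii).
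\end{proof}

Put $\epsilon_n=2^{-n}$. Let $q_n=p$ for $n$ odd and $q_n=e$ for $n$ even, and let $\alpha_n$ be the $\Cu$-morphism induced by $a(\epsilon_n,q_n)$. These elements converge in norm to $a(0,p)$ along the odd integers, and to $a(0,e)$ along the even ones. By Lemma \ref{lma:sphere}(i), the whole sequence $(\alpha_n)_n$ converges. Lemma \ref{lma:glue} now provides a unital $\Cu$-morphism
\[
\alpha\colon\Cu(C[0,1])\to\Cu(A_0),\qquad\text{where }A_0=c(B_0)=M_2(C(\Omega\times S^2)).
\]

Let $a^{(N)}\in A_0$ be the sequence whose $n$-th term is $a(\epsilon_n,q_n)$ for $n\leq N$ and $a(\epsilon_n,e)$ for $n>N$. A given $t$ lies in only finitely many of the intervals $[\frac{1-\epsilon_n}2,\frac12)$. Lemmas \ref{lma:sphere}(ii) and \ref{lma:glue}(i) therefore show that, for each $t\in[0,1)$,
\begin{equation}\label{eq:finite}
\alpha(1_{(t,1]})=[(a^{(N)}-t)_+]\quad\text{for all large }N.
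\end{equation}
Thus any finite number of these classes is realized by a single element. All of them together are not.

\begin{prop}
No positive contraction $b\in A_0$ satisfies $[(b-t)_+]=\alpha(1_{(t,1]})$ for all $t\in[0,1)$.
\end{prop}

\begin{proof}
Suppose that $b=(b_n)_n$ does. Comparing ranks at each point, we see that $b_n$ has eigenvalues $\lambda^+$ and $(1-\epsilon_n)\lambda^-$. Its upper eigenprojection is
\[
s_n=\frac{b_n-(1-\epsilon_n)\lambda^-}{\lambda^+-(1-\epsilon_n)\lambda^-}.
\]
For $t\in[\frac{1-\epsilon_n}2,\frac12)$ we have $s_n\sim(b_n-t)_+\sim q_n$. On the other hand, the formula shows that $(s_n)_n$ converges in norm, so $s_n\sim s_{n+1}$ for large $n$. Hence $p\sim e$, which is false.
\end{proof}

\subsection{The simple case}
We use an inductive system of the type introduced by Villadsen in \cite{V}. Robert and Santiago also use a Villadsen system for their simple counterexample to uniqueness. Here we have to rule out every element of the limit as a lift. We do so by restricting to a closed set on which a candidate lift, together with the elements implementing its Cuntz equivalences, is block diagonal. See \cite{T} for recent work in the same spirit, which carries obstructions from homogeneous algebras to simple ones. The argument works because the number of elements involved is bounded independently of the size of the gap.

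Put $r_k=2^{k+1}$. Define $Y_0=S^2$ and $Y_{k+1}=Y_k\times\C P^{400r_k}$, and let $L_k$ be the tautological line bundle of this last factor. We suppress pullbacks along coordinate projections from the notation. Over $Y_k$, consider the Hermitian vector bundles
\[
W_k=\bigoplus_{i<k}L_i^{\oplus r_i}\qquad\text{and}\qquad V_k=\C^2\oplus W_k.
\]
The bundle $V_k$ has rank $r_k$. Let $B_k$ be its algebra of endomorphisms, and let $A_k=c(B_k)$.

Choose points $x_k\in\Omega\times Y_k$ such that, for every $j$, the projections of the points $x_k$, $k\geq j$, are dense in $\Omega\times Y_j$. Identifying the fibre of $V_k$ at $x_k$ with $\C^{r_k}$, we have $V_{k+1}=V_k\oplus((V_k)_{x_k}\otimes L_k)$. We define unital embeddings
\[
A_k\to A_{k+1},\qquad f\longmapsto f\oplus\bigl(f(x_k)\otimes1_{L_k}\bigr).
\]
Let $A_\infty$ be the inductive limit. We regard each $A_k$ as a subalgebra of it. The second summand above does not depend on the coordinate $n\in\Omega$. Consequently, the number $\|f_n-f_{n+1}\|$ is the same whether $f\in A_j$ is viewed in $A_j$ or in a later $A_k$.

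\begin{lma}\label{lma:simple}
The algebra $A_\infty$ is a simple unital AH-algebra, and $M_l(A_\infty)$ has stable rank at most two for $l\geq400$.
\end{lma}

\begin{proof}
If $f\in A_j$ is nonzero, its image in some $A_k$ is nonzero at $x_k$. Its image in $A_{k+1}$ then vanishes nowhere, and so is full. This proves simplicity.

By \cite{N}, a separable unital $r$-homogeneous algebra with $d$-dimensional spectrum has stable rank $\lceil\lfloor d/2\rfloor/r\rceil+1$. For $M_l(A_k)$ we have $d=2+800(r_k-2)\leq800r_k$ and $r=lr_k$, so the stable rank is at most two. This bound passes to inductive limits \cite{Ri}.
\end{proof}

Let $P\in B_k$ be the projection onto the summand $\C^2$ of $V_k$.

\begin{lma}\label{lma:block}
Let $\mathcal F\subseteq B_k$ be a set of at most $200$ self-adjoint elements. Let $Z\subseteq Y_k$ be the closed set of points at which they all commute with $P$. Then $Z$ is nonempty, and the pullbacks of $p$ and $e$ to $Z$ are not equivalent.
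\end{lma}

\begin{proof}
The corners $(1-P)fP$, for $f\in\mathcal F$, padded with zeros, form a section of
\[
\Hom(\C^2,W_k)^{\oplus200}\cong\bigoplus_{i<k}L_i^{\oplus400r_i}
\]
whose zero set is $Z$. The Euler class of this bundle is $\chi=\prod_{i<k}c_1(L_i)^{400r_i}$, and it vanishes on $Y_k\setminus Z$.

Suppose that the conclusion fails. Then the Bott bundle is trivial on an open set $O\supseteq Z$, so $c_1(p)$ vanishes on $O$. Since $O$ and $Y_k\setminus Z$ form an open cover of $Y_k$, we get $c_1(p)\smile\chi=0$. But by the K\"unneth formula, this product generates the top integral cohomology group of $Y_k$.
\end{proof}

Let $\beta\colon\Cu(C[0,1])\to\Cu(A_\infty)$ be the composition of $\alpha$ with the morphism induced by the inclusion $A_0\subseteq A_\infty$.

\begin{thm}\label{thm:nolift}
No positive contraction $b\in A_\infty\otimes\KK$ satisfies $[(b-t)_+]=\beta(1_{(t,1]})$ for all $t\in[0,1)$.
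\end{thm}

\begin{proof}
Suppose that $b$ does, and put $\eta=\frac1{20}$. Since $[b]\leq[1]$, there is $x$ with $x^*x=(b-\eta)_+$ and $xx^*\in A_\infty$. We replace $b$ by $xx^*+\eta1$. Now $b$ is a positive contraction in $A_\infty$, and $[(b-t)_+]=\beta(1_{(t,1]})$ for all $t\in[\eta,1)$.

\medskip
\emph{Step 1: We choose two neighbouring coordinates and finitely many levels.}

Choose $j$ and $b'\in A_j$ with $\|b-b'\|<\eta$. Then choose $n\geq1$ with $\|b'_n-b'_{n+1}\|<\eta$. Put $t_1=(1-\epsilon_{n+1})/2$. Fix $\delta\in(0,\eta)$ with $t_1+2\delta<\frac12$, and put $t_2=t_1+\delta$. We have
\begin{equation}\label{eq:gap}
(a(\epsilon_m,q_m)-t)_+\sim q_m\qquad\text{for }m\in\{n,n+1\}\text{ and }t\in[t_1,t_2+\delta].
\end{equation}
Let $\Lambda=\{\eta,2\eta,\dots,19\eta\}\cup\{t_1,t_2\}$. By \eqref{eq:finite}, there is $N\geq n+1$ such that $a=a^{(N)}$ satisfies $(a-t)_+\sim(b-t)_+$ in $A_\infty$ for all $t\in\Lambda$.

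\medskip
\emph{Step 2: We pass to a finite stage.}

Implement these Cuntz equivalences up to an error smaller than $\delta$, and approximate the elements involved. We obtain $k\geq j$, a positive contraction $g\in A_k$ with $\|g-b'\|<\eta$, and elements $v_t,w_t\in A_k$ such that, for all $t\in\Lambda$,
\begin{equation}\label{eq:witness}
\|v_t(g-t)_+v_t^*-(a-t)_+\|<\delta,\qquad\|w_t(a-t)_+w_t^*-(g-t)_+\|<\delta.
\end{equation}
By the choice of $n$, we also have $\|g_n-g_{n+1}\|<3\eta$ in $B_k$.

\medskip
\emph{Step 3: We reduce to $2\times2$ matrices.}

Let $\mathcal F\subseteq B_k$ consist of the $n$-th and $(n+1)$-th coordinates of $g$ and of the real and imaginary parts of all $v_t$ and $w_t$. This set has at most $2(1+4\cdot21)=170$ elements. Let $Z$ be as in Lemma \ref{lma:block}.

The elements of $B_k$ that commute with $P$ over $Z$ form a unital $C^*$-subalgebra. On it, the map $\pi(f)=(PfP)|_Z$ is a unital *-homomorphism into $M_2(C(Z))$. Let $m\in\{n,n+1\}$. By the form of the connecting maps, $a_m$ commutes with $P$, and $\bar a_m=\pi(a_m)$ is the pullback of $a(\epsilon_m,q_m)$ to $Z$. Put $\bar g_m=\pi(g_m)$. Applying $\pi$ to the $m$-th coordinate of \eqref{eq:witness}, we get
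\begin{equation}\label{eq:compare}
(\bar a_m-t-\delta)_+\precsim(\bar g_m-t)_+\qquad\text{and}\qquad(\bar g_m-t-\delta)_+\precsim(\bar a_m-t)_+
\end{equation}
in $M_2(C(Z))$, for all $t\in\Lambda$.

\medskip
\emph{Step 4: The upper eigenprojections of $\bar g_n$ and $\bar g_{n+1}$ are equivalent.}

At a point of $Z$, let $\mu$ and $\lambda$ be the larger eigenvalues of $\bar g_m$ and $\bar a_m$, or let them be the smaller ones. If $\mu>\lambda+\eta+\delta$, there is $t\in\{\eta,\dots,19\eta\}$ with $\lambda\leq t$ and $t+\delta<\mu$. This contradicts the rank inequality given by \eqref{eq:compare}. By symmetry, $|\mu-\lambda|\leq\eta+\delta<\frac1{10}$. Thus the eigenvalues $\mu_m^+\geq\mu_m^-$ of $\bar g_m$ satisfy
\[
\mu_m^+>\lambda^+-\tfrac1{10}\qquad\text{and}\qquad\mu_m^-<\lambda^+-\tfrac4{10}.
\]
In particular they are distinct everywhere, and the eigenprojection $s_m$ for $\mu_m^+$ is a rank one projection in $M_2(C(Z))$.

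If $s_n$ and $s_{n+1}$ were orthogonal at some point, a unit vector $\xi$ in the range of $s_n$ at that point would satisfy
\[
\langle(\bar g_n-\bar g_{n+1})\xi,\xi\rangle=\mu_n^+-\mu_{n+1}^->\tfrac3{10}>3\eta.
\]
This contradicts Step 2. Hence $s_{n+1}s_n$ is an isomorphism between the two line bundles, and $s_n\sim s_{n+1}$.

\medskip
\emph{Step 5: We identify these eigenprojections.}

Using \eqref{eq:gap}, and \eqref{eq:compare} at the levels $t_2$ and $t_1$, we obtain
\[
q_m\sim(\bar a_m-t_2-\delta)_+\precsim(\bar g_m-t_2)_+\precsim(\bar a_m-t_1)_+\sim q_m
\]
over $Z$. So $(\bar g_m-t_2)_+$ has rank one at every point. It is therefore a multiple of $s_m$ by a strictly positive function, and $s_m\sim q_m$. By Step 4, the rank one projections $q_n$ and $q_{n+1}$ are equivalent over $Z$. One of them is $p$ and the other is $e$, which contradicts Lemma \ref{lma:block}.
\end{proof}

We can now prove the first theorem of the introduction.

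\begin{cor}\label{cor:positive}
The simple unital AH-algebra $A=M_{400}(A_\infty)$ has stable rank two. There is a unital $\Cu$-morphism $\beta'\colon\Cu(C[0,1])\to\Cu(A)$ such that no positive contraction $b\in A\otimes\KK$ satisfies $[(b-t)_+]=\beta'(1_{(t,1]})$ for all $t\in[0,1)$.
\end{cor}

\begin{proof}
Identify $\Cu(A)$ with $\Cu(A_\infty)$, and put $\beta'(x)=\beta(x)+399\,x(0)[1_{A_\infty}]$ for $x\in\Lsc([0,1],\overline{\N})$. This is a unital $\Cu$-morphism which agrees with $\beta$ on every $1_{(t,1]}$, so Theorem \ref{thm:nolift} applies. The stable rank of $A$ is at most two by Lemma \ref{lma:simple}. It is not one, by Theorem \ref{thm:robert}.
\end{proof}

\begin{cor}\label{cor:all}
Let $D$ be a unital $C^*$-algebra with a quotient isomorphic to $M_k(C[0,1])$. Then some unital $\Cu$-morphism from $\Cu(D)$ to the Cuntz semigroup of a simple unital AH-algebra of stable rank two does not lift.

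In particular, for a unital NCCW-complex $D$, all unital $\Cu$-morphisms into Cuntz semigroups of simple unital AH-algebras lift if and only if $D$ is finite-dimensional.
\end{cor}

\begin{proof}
Regard $\beta'$ as a unital morphism $\Cu(M_k(C[0,1]))\to\Cu(M_k(A))$. A lift, restricted to a corner $C[0,1]$, would contradict Corollary \ref{cor:positive}. As before, $M_k(A)$ has stable rank two. The first assertion now follows from Lemma \ref{lma:quotient}, and it covers all infinite-dimensional unital NCCW-complexes.

Let $D=\bigoplus_jM_{k_j}$ be finite-dimensional, and let $B$ be unital and stably finite. A unital $\Cu$-morphism $\Cu(D)\to\Cu(B)$ sends the classes of minimal projections to classes of projections $p_j$ over $B$, with $\sum_jk_j[p_j]=[1_B]$. By stable finiteness, $\bigoplus_jp_j^{\oplus k_j}$ is Murray--von Neumann equivalent to $1_B$. This provides the matrix units of a lift.
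\end{proof}

\section{Closing Remark}

Theorem \ref{thm:nccw} and Corollary \ref{cor:all} determine the unital NCCW-complexes for which existence always holds, within the stable rank one setting and beyond it. For arbitrary compact metric spaces, two cases are not settled here.

The first concerns codomains of stable rank one. Theorem \ref{thm:commutative} shows that existence forces $\check H^1(F;\Z)=0$ for all closed $F\subseteq X$, while Theorem \ref{thm:robert} gives existence when $X$ is an inverse limit of finite forests. These two conditions agree for planar sets and for Peano continua. They differ in general, as the acyclic curve of Case and Chamberlin \cite{CC} shows.

The second concerns general codomains. The construction of Section 4 needs an arc in the spectrum, and so it does not apply to continua that contain none.

\medskip
\noindent\emph{Question.} Let $X$ be the pseudo-arc. Does every unital $\Cu$-morphism $\Cu(C(X))\to\Cu(A)$ lift, for every unital stably finite $C^*$-algebra $A$?

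\end{document}
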